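\documentclass[letterpaper,11pt]{article}

\usepackage{microtype}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def \F {{\mathbb F}}

\title{Limits on the Galactic Method \\ from the AM--GM Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alman and Vassilevska Williams proved that the Galactic method, applied to any generalized Coppersmith-Winograd tensor, cannot bring the bound on the matrix multiplication exponent $\omega$ below a universal constant greater than $2$. We give a one-page proof of their theorem, with the explicit constant $48/23$. The proof puts a weight on each variable and applies the AM--GM inequality to the three variables of each term. It treats all values of the parameter $q$ at once, and it needs no outside results.

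We also show that one more lemma, proved by Gaussian elimination, extends the argument to the Universal method.
\end{abstract}

\section{Introduction}

How many field operations does it take to multiply two $n\times n$ matrices? The answer is $n^{\omega+o(1)}$ for some $\omega\in[2,3]$, and a long line of work has sought to prove that $\omega=2$. For more than three decades, the best bounds came from applying Strassen's Laser method~\cite{Str87} to the Coppersmith-Winograd tensors $CW_q$~\cite{CW90}, an approach which has reached about $2.371$~\cite{DEK26}. A recent preprint of OpenAI~\cite{Ope26} obtains $\omega\le 9/4$ over the complex numbers from a different family of tensors.

It is known that the tensors $CW_q$ cannot lead to $\omega=2$. Ambainis, Filmus and Le Gall~\cite{AFL15} showed this for a version of the Laser method. Alman and Vassilevska Williams~\cite{AV18} then introduced the much broader \emph{Galactic method}, which may use any monomial degeneration of any power of a tensor $T$. Write $\omega_g(T)$ for the best bound on $\omega$ that it yields. Their main theorem is that there is a universal constant $c>2$ with $\omega_g(T)\ge c$ for every \emph{generalized} Coppersmith-Winograd tensor $T$. Alman~\cite{Alm21} and, independently, Christandl, Vrana and Zuiddam~\cite{CVZ21} later obtained $c=2.16805$, even for the \emph{Universal method}, which allows all degenerations. This limitation also applies when the new technique of OpenAI is used on $CW_q$; see~\cite{Li26}.

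Each of the proofs we know of first develops a tensor parameter, and then estimates it:
\begin{itemize}
\item The proof in~\cite{AV18} uses the asymptotic independence number. It degenerates matrix multiplication into an independent tensor, converts the degeneration into a zeroing out, and then uses a concentration argument for small $q$ and a partitioning argument for large $q$.
\item The proof in~\cite{Alm21} uses asymptotic slice rank. It needs the monotonicity of slice rank under degeneration, the slice rank of independent tensors, the same degeneration of matrix multiplication, and an optimization over probability distributions on blocks.
\item The proof in~\cite{CVZ21} uses Strassen's determination of the asymptotic subrank of matrix multiplication, together with his support functionals~\cite{Str91}. Christandl, Le Gall, Lysikov and Zuiddam~\cite{CLLZ25} avoid the subrank by evaluating the support functionals directly on matrix multiplication tensors. Both routes rest on the theory of these functionals and on an entropy maximization for each $q$.
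\end{itemize}

\paragraph{Our results.}
We give a direct proof of the main theorem of~\cite{AV18} (Theorem~7.1 there).

\begin{theorem}\label{thm:main}
Over any field, every generalized Coppersmith-Winograd tensor $T$, with any parameter $q\ge 0$, has $\omega_g(T)\ge 48/23>2.08$.
\end{theorem}

The whole proof is in Sections~\ref{sec:weights} and~\ref{sec:cw}. It takes no limits, constructs no degenerations, uses no entropy or concentration estimates, and has no case distinction on $q$. Section~\ref{sec:universal}, which Theorem~\ref{thm:main} does not need, extends the argument to the Universal method and to the constant $2.168$.

\section{Overview of the Proof}\label{sec:overview}

We put nonnegative weights on the variables of a tensor so that, in every term, the three weights multiply to at least $1$. This condition survives taking tensor powers and deleting terms, which is all that the Galactic method does.

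\paragraph{Step 1: Matrix Multiplication Is Heavy.}
By the AM--GM inequality, any such weights on $\langle a,b,c\rangle$ add up to at least $3(abc)^{2/3}$.

\paragraph{Step 2: Coppersmith-Winograd Tensors Are Light.}
The $n$th power of a generalized Coppersmith-Winograd tensor has such weights adding up to at most $3(q+2)^{23n/24}$, whereas its rank is at least $(q+2)^n$. Comparing with Step~1 gives the bound $2\cdot\frac{24}{23}$.

\paragraph{Relation to Earlier Ideas.}
Our contribution is the short derivation; the bounds themselves are known from~\cite{Alm21,CVZ21}. Minimizing the total weight can be read as the convex dual of the entropy maximization in Strassen's support functionals~\cite{Str91}, although we do not use this. As in~\cite{CLLZ25}, we work with the matrix multiplication tensors directly. Our weights are exponentials of the block labels of~\cite{CW90}, and exponential weights of this kind are familiar from the tail estimates for the cap set problem~\cite{EG17,BCC17}. The final passage from the exponent $2/3$ to a larger exponent is also noted in~\cite{Alm21}.

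\section{Preliminaries}\label{sec:prelims}

\subsection{Tensors}

A \emph{tensor} is a trilinear form, over a field $\F$, in three sets of variables, which we call the $x$-, $y$- and $z$-variables. Its \emph{terms} are the monomials $xyz$ with nonzero coefficient. The variables of the power $T^{\otimes n}$ are the $n$-tuples of variables of $T$ of one type, and coefficients multiply, so the terms of $T^{\otimes n}$ correspond to $n$-tuples of terms of $T$. A \emph{direct sum} is a sum of tensors on disjoint variables. The matrix multiplication tensors are
\[
\langle a,b,c\rangle=\sum_{i=1}^a\sum_{j=1}^b\sum_{k=1}^c x_{ij}y_{jk}z_{ki}.
\]
The \emph{rank} $R(T)$ is the least number of products of three linear forms, one of each type, which add up to $T$. The \emph{asymptotic rank} is $\tilde R(T)=\inf_n R(T^{\otimes n})^{1/n}$.

\subsection{The Galactic Method}

A \emph{monomial degeneration} assigns integers to the variables so that every term has a nonnegative sum, and keeps the terms whose sum is zero. We use only that it is obtained by deleting terms.

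The Galactic method~\cite{AV18} finds a monomial degeneration of some power $T^{\otimes n}$ which, after unused variables are dropped and the others renamed, is a direct sum $\bigoplus_{i=1}^m\langle a_i,b_i,c_i\rangle$. By Sch\"onhage's asymptotic sum inequality~\cite{Sch81}, it concludes that $\tau=\omega$ satisfies
\begin{equation}\label{eq:asi}
\sum_{i=1}^m (a_ib_ic_i)^{\tau/3}\le \tilde R(T)^n .
\end{equation}
The resulting bound on $\omega$ is the supremum of the $\tau$ satisfying~\eqref{eq:asi}, and $\omega_g(T)$ is the infimum of these bounds over all $n$ and all such monomial degenerations. Hence, to prove $\omega_g(T)\ge\tau$, it suffices to show that~\eqref{eq:asi} always holds for this $\tau$.

\subsection{Generalized CW Tensors}

For an integer $q\ge0$ and a permutation $\sigma$ of $\{1,\ldots,q\}$, the \emph{generalized Coppersmith-Winograd (CW) tensor} with parameter $q$ is
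\[
T=x_0y_0z_{q+1}+x_0y_{q+1}z_0+x_{q+1}y_0z_0+\sum_{i=1}^q\left(x_iy_{\sigma(i)}z_0+x_iy_0z_i+x_0y_iz_i\right).
\]
We recall why
\begin{equation}\label{eq:rank}
\tilde R(T)\ge q+2 .
\end{equation}
Every $x$-variable occurs in $T$, and no product $y_jz_k$ occurs with two different $x$-variables. The same is then true of $T^{\otimes n}$, so the $(q+2)^n$ bilinear forms multiplying its $x$-variables are linearly independent. A rank decomposition places these forms in a space of dimension at most $R(T^{\otimes n})$, which gives~\eqref{eq:rank}.

\section{Matrix Multiplication and Weightings}\label{sec:weights}

\begin{definition}
A \emph{weighting} of a tensor assigns a real number $w(v)\ge0$ to each variable $v$, so that $w(x)w(y)w(z)\ge1$ for every term $xyz$. Its \emph{total weight} is the sum of $w(v)$ over the variables of all three types.
\end{definition}

\begin{lemma}\label{lem:heavy}
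Every weighting of $\bigoplus_{i=1}^m\langle a_i,b_i,c_i\rangle$ has total weight at least $3\sum_{i=1}^m(a_ib_ic_i)^{2/3}$.
\end{lemma}

\begin{proof}
The summands share no variables, so it is enough to treat one summand $\langle a,b,c\rangle$. Each $x$-variable lies in $c$ of its $abc$ terms, each $y$-variable in $a$ of them, and each $z$-variable in $b$ of them. The total weight therefore equals
\[
\sum_{i,j,k}\left(\frac{w(x_{ij})}{c}+\frac{w(y_{jk})}{a}+\frac{w(z_{ki})}{b}\right)
\ \ge\ \sum_{i,j,k}3\left(\frac{w(x_{ij})w(y_{jk})w(z_{ki})}{abc}\right)^{1/3}
\ \ge\ 3(abc)^{2/3},
\]
where the first inequality is AM--GM.
\end{proof}

\section{The Lower Bound for Generalized CW Tensors}\label{sec:cw}

Throughout this section, $T$ is a generalized CW tensor with parameter $q$, and $r=q+2$.

\begin{lemma}\label{lem:light}
For every $n\ge 1$, the tensor $T^{\otimes n}$ has a weighting of total weight at most $3r^{23n/24}$.
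\end{lemma}

\begin{proof}
For $t>0$, give the variables of $T$ with index $0$ the weight $t^{-2/3}$, those with an index in $\{1,\ldots,q\}$ the weight $t^{1/3}$, and those with index $q+1$ the weight $t^{4/3}$. In every term of $T$ the weights multiply to $1$. The weights of the variables of each type add up to
\[
s=t^{-2/3}(1+qt+t^2)=t^{-2/3}\left(rt+(1-t)^2\right).
\]
Now give each variable of $T^{\otimes n}$ the product of the weights of its $n$ entries. This is a weighting of total weight $3s^n$.

Choose $t=r^{-1/2}$, so that $0<t<1$ and $rt=1/t$. Then
\begin{equation}\label{eq:s}
s=r^{5/6}\left(1+t(1-t)^2\right)\le r^{5/6}\left(1+\frac{1-t}{4}\right)\le r^{5/6}\,t^{-1/4}=r^{23/24}.
\end{equation}
The first inequality uses $t(1-t)\le 1/4$. The second holds because the convex function $t^{-1/4}$ lies above its tangent line at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
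Suppose $S=\bigoplus_{i=1}^m\langle a_i,b_i,c_i\rangle$ is a monomial degeneration of $T^{\otimes n}$. Every term of $S$ is a term of $T^{\otimes n}$, so the weighting from Lemma~\ref{lem:light} restricts to a weighting of $S$. By Lemma~\ref{lem:heavy},
\[
\sum_{i=1}^m(a_ib_ic_i)^{2/3}\le r^{23n/24}.
\]
Let $\tau=48/23$. For nonnegative reals $u_i$ and $p\ge 1$ we have $\sum_i u_i^p\le(\sum_i u_i)^p$. Taking $p=\tau/2=24/23$ and using~\eqref{eq:rank}, we get
\[
\sum_{i=1}^m(a_ib_ic_i)^{\tau/3}\le\left(\sum_{i=1}^m(a_ib_ic_i)^{2/3}\right)^{24/23}\le r^n\le\tilde R(T)^n .
\]
Thus~\eqref{eq:asi} always holds for $\tau=48/23$, and so $\omega_g(T)\ge 48/23$.
\end{proof}

\section{Extension to the Universal Method}\label{sec:universal}

The proof of our main result is complete. In this section we show that the same two lemmas also give the stronger statement of~\cite{Alm21,CVZ21}.

A tensor $P$ \emph{degenerates} to $S$ if each variable $v$ of $P$ can be replaced by a linear form $L_v$, in the variables of $S$ of the same type and with coefficients in $\F(\lambda)$, so that the resulting tensor $P(L)$ has no pole at $\lambda=0$ and equals $S$ there. The bound $\omega_u(T)$ of the Universal method is defined like $\omega_g(T)$, but with all degenerations allowed.

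\begin{theorem}\label{thm:universal}
Every generalized CW tensor $T$ has $\omega_u(T)\ge48/23$.
\end{theorem}

The proof of Theorem~\ref{thm:main} used the monomial degeneration only to pass a weighting from $T^{\otimes n}$ to $S$. Theorem~\ref{thm:universal} therefore follows from the next lemma. Its proof adapts the leading-term argument for tensors supported on an antichain, due to Strassen~\cite{Str91} and to Sawin and Tao~\cite{ST16}.

\begin{lemma}\label{lem:transfer}
Suppose $P$ degenerates to a direct sum $S$ of matrix multiplication tensors. For every weighting $w$ of $P$, there is a weighting $w'$ of $S$ whose total weight is at most that of $w$.
\end{lemma}

\begin{proof}
Write the terms of $S$ as $x_{ij}y_{jk}z_{ki}$, choosing the index ranges (three for each summand) to be pairwise disjoint sets of positive integers. Give a variable with subscript $ij$ the \emph{height} $2^i-2^j$, and give a monomial the sum of the heights of its variables. Distinct variables have distinct heights, and every term of $S$ has height $0$. We will modify the forms $L_v$ while maintaining the following property, which holds at the start:
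\begin{itemize}
\item[$(*)$] $P(L)$ has no pole at $\lambda=0$, and its value there is $S$ plus a linear combination of monomials of positive height.
\end{itemize}

Initially all variables of $S$ are unmarked. Go through the variables $v$ of $P$ in order of nonincreasing weight, and skip $v$ if $L_v$ contains no unmarked variable. Otherwise, let $\alpha_1u_1+\cdots+\alpha_du_d$, with all $\alpha_e\ne0$, be the part of $L_v$ in the unmarked variables. Number it so that $\alpha_1$ has the least order at $\lambda=0$, breaking ties in favor of the variable of least height. In all the forms, substitute
\[
u_1\ \mapsto\ u_1-\sum_{e=2}^d\frac{\alpha_e}{\alpha_1}\,u_e .
\]
Then mark $u_1$ and set $w'(u_1)=w(v)$.

Each ratio $\alpha_e/\alpha_1$ has no pole at $0$, and it vanishes at $0$ unless $u_e$ is higher than $u_1$. Hence $(*)$ is preserved. Once $v$ has been processed or skipped, $L_v$ contains only marked variables, so later substitutions do not change it. By the order of processing, every variable $u$ in the final form $L_v$ has $w'(u)\ge w(v)$.

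Set $w'=0$ on any variable which was never marked. Each $v$ passed on its weight at most once, so the total weight has not increased. Finally, by $(*)$, each term $xyz$ of $S$ has a nonzero coefficient in $P(L)$. There is thus a term $v_1v_2v_3$ of $P$ such that $x,y,z$ occur in $L_{v_1},L_{v_2},L_{v_3}$ respectively, and so $w'(x)w'(y)w'(z)\ge w(v_1)w(v_2)w(v_3)\ge1$.
\end{proof}

\begin{remark}
We chose the estimate~\eqref{eq:s} for brevity. Any bound $s\le r^{\gamma}$ with $0<\gamma\le1$ gives $\omega_u(T)\ge2/\gamma$ in the same way, and a few cases recover the constant of~\cite{Alm21,CVZ21} to three decimal places. For $q\ge3$, the inequality $t(1-t)^2\le4/27$ gives $\log_r s\le\frac56+\log_5\frac{31}{27}<0.92$. For $q=0$ and $q=2$, the first equality in~\eqref{eq:s} gives $\log_r s=\frac56+\log_4\frac98<0.92$. For $q=1$, choosing $t=0.593$ instead gives $\log_3 s<0.9225$. Hence $\omega_g(T)\ge\omega_u(T)\ge 2/0.9225>2.168$ for every generalized CW tensor $T$.
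\end{remark}

\end{document}
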